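\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,esint,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Hh}{\mathcal{H}^h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\LIP}{\mathsf{LIP}}
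\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[The obstacle problem under a lower Ricci bound]{The free boundary of the obstacle problem\\ under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free boundary of the obstacle problem on an $\RCD(K,N)$ space has locally finite measure of codimension one and is rectifiable. The space may be collapsed and may have boundary, the operator is the $p$-Laplacian for any $p\in(1,\infty)$, and the source is a function of bounded variation between two positive constants. The measure bound follows from a packing estimate in which the geometry enters only through $K$ and $N$. Both results concern the whole free boundary, including the points where the contact set has density zero. The main tool is the Bochner inequality for the field $|\nabla u|^{p-2}\nabla u$, tested with a weight that is truncated at a variable scale.
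\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the obstacle problem in an open subset $\Omega$ of a metric measure space $\Xdm$,
\begin{equation}\label{eq:obs}
\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)=f\,\one_{\{u>0\}},\qquad u\ge0,
\end{equation}
and the geometry of its \emph{free boundary} $\Gamma\coloneqq\Omega\cap\partial\{u>0\}$. Here $p\in(1,\infty)$ and
\begin{equation}\label{eq:f}
f\in BV_\loc(\Omega),\qquad L^{-1}\le f\le L\quad\text{for some }L\ge1.
\end{equation}
Equation \eqref{eq:obs} is satisfied by the local minimizers of
\begin{equation}\label{eq:functional}
\int\Big(\frac1p|\nabla u|^p+fu\Big)\dd\mm
\end{equation}
among non-negative functions (Remark \ref{rem:min}). For $p=2$ this is the classical obstacle problem, in which $u$ is the height of a membrane above an obstacle with Laplacian $-f$.

In $\rr^n$, with a regular source, the size of $\Gamma$ has long been understood. For $p=2$, Brezis and Kinderlehrer \cite{BK} showed that the contact set $\{u=0\}$ has locally finite perimeter, and Caffarelli \cite{Ca81} that $\Gamma$ has locally finite $\mathcal H^{n-1}$-measure. The rectifiability of $\Gamma$ is a consequence of Caffarelli's theory of regular and singular points \cite{Ca77,Ca98}. For $p\ne2$, porosity was proved in \cite{KKPS} and the measure bound in \cite{LS,CLR,CLRT}; see \cite{An} for almost everywhere regularity when $p>2$.

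On doubling spaces with a Poincar\'e inequality the obstacle problem is a basic tool of potential theory \cite{BB}, but these assumptions are too weak to bound the measure of $\Gamma$ (Remark \ref{rem:sharp}). We ask whether a lower bound on the Ricci curvature is enough, in the synthetic form of the $\RCD(K,N)$ condition. In this setting, and for $p=2$, Gigli and Mosconi \cite{GM} established the Lewy--Stampacchia inequality. Lin proved existence and Lipschitz continuity of solutions, with first regularity results for the free boundary \cite{Lin1}, and obtained quadratic growth on collapsed spaces in \cite{Lin2}.

More is known for the one-phase Bernoulli problem \cite{CZZ,Lin2,BW}. There the Laplacian of the solution is itself a surface measure on the free boundary, and both phases have positive density. Neither is true for \eqref{eq:obs}. With $p'\coloneqq p/(p-1)$, the function $|x_n|^{p'}/p'$ is a solution in $\rr^n$ whose free boundary is a hyperplane, although its contact set has zero perimeter. It is also a solution on the $\RCD(0,n)$ space $\{x_n\ge0\}$, where $\Gamma$ consists of singular points of the space.

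Our first result bounds the size of the whole free boundary. We write $\Hh$ for the Hausdorff measure of codimension one, generated by the gauge $\mm(B_r)/r$. On a non-collapsed space it is locally comparable to $\mathcal H^{N-1}$.

\begin{thm}[Packing and measure estimates]\label{thm:size}
Let $\Xdm$ be an $\RCD(K,N)$ space, $N<\infty$, let $p\in(1,\infty)$, and let $u\in W^{1,p}_\loc(\Omega)$ solve \eqref{eq:obs} with $f$ as in \eqref{eq:f}. Given $B_{2R}(x)\subset\subset\Omega$ with $R\le1$, set
\[
\mathcal E\coloneqq\frac{\mm(B_R(x))}{R}+|Df|(B_{2R}(x)).
\]
Then every family of disjoint balls $B_{r_i}(x_i)$ with $x_i\in\Gamma\cap B_R(x)$ and $r_i\le R$ satisfies
\begin{equation}\label{eq:packing}
\sum_i\frac{\mm(B_{r_i}(x_i))}{r_i}\le C\mathcal E.
\end{equation}
Moreover, for all $s\in(0,R]$,
\begin{equation}\label{eq:size}
\frac1s\,\mm\big(\{\sfd(\cdot,\Gamma\cap B_R(x))<s\}\big)+\Hh(\Gamma\cap B_R(x))+\Per(\{u>0\},B_R(x))\le C\mathcal E.
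\end{equation}
The constant $C$ depends only on $p,K,N$ and $L$.
\end{thm}

The second result describes its structure. Recall that $\X$ has an \emph{essential dimension} $n\le N$: the set $\mathcal R_n$ of points whose only tangent space is $\rr^n$ has full measure \cite{BS}.

\begin{thm}[Rectifiability]\label{thm:rect}
Under the assumptions of Theorem \ref{thm:size}, $\Gamma$ is covered, up to an $\Hh$-negligible set, by countably many sets that are bi-Lipschitz equivalent to subsets of $\rr^{n-1}$.
\end{thm}

To our knowledge both theorems are new on collapsed spaces for every $p$, already for $p=2$ and $f\equiv1$. For $p\ne2$ they also appear to be new on non-collapsed Ricci limits and on Alexandrov spaces. In the non-collapsed case with $p=2$ there may be some overlap with \cite{Lin1}, which we have not been able to compare in detail.

To explain the difficulties, we recall the three ingredients of the Euclidean theory for $p=2$:
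\begin{enumerate}
\item the $C^{1,1}$ estimate for $u$;
\item the equation for $\partial_eu$, tested with a truncation of $\partial_eu$, which gives the measure bound;
\item the uniqueness and continuous dependence of blow-ups at singular points, which gives the rectifiability of the singular part of $\Gamma$.
\end{enumerate}
None of them carries over. Harmonic functions on a two-dimensional cone can have unbounded Hessian, there are no translations along which to differentiate, and tangent spaces need be neither unique nor conical.

We replace (1) and (2) by the Bochner inequality for the vector field $V=|\nabla u|^{p-2}\nabla u$. This field is locally bounded and has a square integrable covariant derivative, by a theorem of Schulz and Violo \cite{SV}. We test the inequality with $1/\max\{|V|,\varrho\}$, where $\varrho$ is an \emph{arbitrary} positive function with small Lipschitz constant. For constant $\varrho$ this is an intrinsic form of Caffarelli's argument \cite{Ca81}, and it is related to the weighted Hessian estimates of \cite{DaS}. The region $\{|V|\le\varrho\}$ yields \eqref{eq:packing}. The region $\{|V|>\varrho\}$ yields a finite measure that records how far $u$ is from being one-dimensional, and this leads to the following statement.

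\begin{thm}[Blow-ups]\label{thm:blowup}
Under the assumptions of Theorem \ref{thm:size}, suppose that $|Df|(\Gamma)=0$, as is the case for Sobolev $f$. Then at $\Hh$-a.e.\ $x\in\Gamma\cap\mathcal R_n$ one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $\{u=0\}$ has density $1/2$, and every blow-up of $u$ has the form $\xi\mapsto a\,(\xi\cdot e)_+^{p'}$;
\item $\{u=0\}$ has density $0$, and every blow-up of $u$ has the form $\xi\mapsto a\,|\xi\cdot e|^{p'}$.
\end{enumerate}
Here $a>0$ and $e\in\rr^n$ is a unit vector.
\end{thm}

Theorem \ref{thm:blowup} does not control how $e$ changes with the scale, so it does not replace (3). Instead we use the freedom in $\varrho$ once more. Taking $\varrho$ proportional to the distance from a set of points as in ii), we build a $BV$ function that jumps across that set. The set is then rectifiable by the theorem of Bru\`e, Pasqualetto and Semola \cite{BPS1,BPS2}. At the points of $\Gamma$ where $\X$ is singular we show that the zero set of a blow-up is itself an $\RCD(0,N)$ space. This forces it to lie along the Euclidean factor of the tangent space, and harmonic splitting maps then provide the charts.

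We add three comments on the statements.
\begin{itemize}
\item[--] The constant in Theorem \ref{thm:size} depends on no norm of $u$ and on no lower volume bound.
\item[--] There is no matching lower bound for $\Hh(\Gamma)$, as the solution $|x|^{p'}$ in $\rr^n$, $n\ge2$, shows.
\item[--] We make no assertion about smoothness of $\Gamma$, and we do not classify the blow-ups outside $\mathcal R_n$. On a non-collapsed space without boundary, $\X\setminus\mathcal R_N$ has dimension at most $N-2$ \cite{DPG}, so Theorem \ref{thm:blowup} applies at $\mathcal H^{N-1}$-a.e.\ point of $\Gamma$.
\end{itemize}

\begin{rem}[Role of the assumptions]\label{rem:sharp}
Define $\Phi$ on the unit disc by $\log\Phi'(z)=\delta\sum_{j\ge1}z^{2^j}$. For small $\delta$ we have $(1-|z|^2)|\Phi''/\Phi'|\le C\delta$, and $\Phi$ maps conformally onto a quasidisc $G$ whose boundary has infinite length; see \cite{Po}. Define $\rho$ on $G$ by $\rho\circ\Phi=\frac12(1-|z|^2)|\Phi'|$, and set $\rho=0$ elsewhere. Then $|\nabla\rho|\circ\Phi=|z|+O(\delta)$, and Liouville's equation reads $\rho\Delta\rho=|\nabla\rho|^2-1$ in $G$. Hence, near $\partial G$, the function $u=\rho^2/2$ solves $\Delta u=f\one_{\{u>0\}}$, with $f=2|\nabla\rho|^2-1\in[\frac12,2]$ in $G$ and $f=1$ outside. So the $BV$ assumption cannot be dropped. The same $u$ solves $\Delta u=\one_{\{u>0\}}$ for the metric $f|{\rm d}z|^2$, which is bi-Lipschitz to the flat one. So the curvature bound cannot be replaced by doubling and a Poincar\'e inequality.
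\end{rem}

We end with two applications, proved in \S\ref{sub:proofsize}. The second extends the stability theorems of \cite{Ca81,LS}.

\begin{cor}[Riemannian manifolds]\label{cor:manifold}
Let $M^n$ be a complete manifold with ${\rm Ric}\ge-(n-1)$, and let $u\ge0$ solve $\Delta_pu=\one_{\{u>0\}}$ in $B_3(x)$. Then $\mathcal H^{n-1}(\Gamma\cap B_1(x))\le C(n,p)\,{\rm vol}(B_1(x))$.
\end{cor}

\begin{cor}[Stability of contact sets]\label{cor:stability}
Let $u_1,u_2$ be solutions as in Theorem \ref{thm:size}, with sources $f_1,f_2$ and corresponding quantities $\mathcal E_1,\mathcal E_2$. If $|u_1-u_2|\le s^{p'}$ in $B_{2R}(x)$, then
\[
\mm\big(B_{R/2}(x)\cap(\{u_1=0\}\triangle\{u_2=0\})\big)\le Cs\,(\mathcal E_1+\mathcal E_2).
\]
\end{cor}

\section{Preliminaries}

\subsection{Notation and conventions}
Throughout, $\Xdm$ is an $\RCD(K,N)$ space with full support and essential dimension $n\ge1$. Without loss of generality $K\le0$ and $2\le N<\infty$. The space is proper and geodesic. On balls of bounded radius it is doubling and supports a $(1,1)$-Poincar\'e inequality \cite{Ra}. A constant is \emph{structural} if it depends only on $p,K,N,L$, and $c,C$ denote positive structural constants. We use the calculus of \cite{Gi18}. A vector field belongs to $H^{1,2}_{C,\loc}(\Omega)$ if its product with every $\eta\in\LIP_c(\Omega)$ belongs to $H^{1,2}_C(T\X)$.

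\subsection{Sets of finite perimeter}
For $A\subset\X$ we set
\[
\Hh_\delta(A)\coloneqq\inf\Big\{\sum_i\frac{\mm(B_{r_i}(x_i))}{r_i}\ :\ A\subset\bigcup_iB_{r_i}(x_i),\ r_i\le\delta\Big\},\qquad\Hh(A)\coloneqq\lim_{\delta\to0}\Hh_\delta(A).
\]
If $\sigma$ is a Radon measure and $\sigma(A)=0$, then
\begin{equation}\label{eq:density}
\lim_{r\to0}\frac{r\,\sigma(B_r(x))}{\mm(B_r(x))}=0\qquad\text{for $\Hh$-a.e.\ }x\in A.
\end{equation}
Indeed, by Vitali's lemma the part of $A$ where the upper limit exceeds $t$ has $\Hh$-measure at most $C\sigma(O)/t$, for every open $O\supset A$.

For $BV$ functions and the coarea formula we refer to \cite{Mi}. The \emph{essential boundary} $\partial^*E$ is the set of points where $E$ and its complement both have positive upper density.

\begin{thm}[\cite{Am,BPS1,BPS2}]\label{thm:BPS}
Let $E$ have locally finite perimeter in an open set $O$. In $O$, the measure $\Per(E,\cdot)$ and the restriction of $\Hh$ to $\partial^*E$ are mutually absolutely continuous. The set $E$ has density $1/2$ at $\Hh$-a.e.\ point of $O\cap\partial^*E$. Up to an $\Hh$-negligible set, $O\cap\partial^*E$ is covered by countably many sets that are bi-Lipschitz equivalent to subsets of $\rr^{n-1}$.
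\end{thm}

The references treat sets of finite perimeter in $\X$. The local version follows by intersecting $E$ with small balls of finite perimeter.

\subsection{Tangent spaces and splitting maps}
We write
\[
\X_{x,r}\coloneqq\big(\X,\ \sfd/r,\ \mm/\mm(B_r(x)),\ x\big).
\]
If $r_j\to0$, a subsequence of $\X_{x_j,r_j}$ converges in the pointed measured Gromov--Hausdorff sense to an $\RCD(0,N)$ space $(\Y,\sfd,\nn,y)$. We fix a distance $\sfd_{\rm pmGH}$ that induces this convergence \cite{GMS}. Let $\mathcal S_k$ be the closed class of pointed $\RCD(0,N)$ spaces isomorphic to a product $\rr^k\times\Z$. An $\RCD(0,N)$ space that contains a line belongs to $\mathcal S_1$ \cite{Gi13}. The essential dimension is lower semicontinuous \cite{Ki,BPS0}. Hence, if a limit $\Y$ as above equals $\rr^k\times\Z$, then $k\le n$, and $\Z$ is a point when $k=n$.

Harmonic functions are stable under this convergence \cite{AH}. Uniformly bounded harmonic functions on converging balls have a subsequence that converges, locally uniformly and strongly in $W^{1,2}$ on smaller balls, to a harmonic function.

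A map $h\colon B_r(x)\to\rr^k$ is \emph{$\delta$-splitting} if its components are harmonic and $C_N$-Lipschitz, and
\[
r^2\fint_{B_r(x)}|{\rm Hess}\,h_\alpha|^2\dd\mm\le\delta,\qquad\fint_{B_r(x)}|\la\nabla h_\alpha,\nabla h_\beta\ra-\delta_{\alpha\beta}|\dd\mm\le\delta\qquad\text{for all }\alpha,\beta.
\]
The following facts go back to Cheeger and Colding. We take them from \cite[\S3]{BPS1}. The identification of the limit map in iii) is the functional splitting theorem \cite[Lemma 1.21]{ABS}.

\begin{prop}[Splitting maps]\label{prop:split}\leavevmode
\begin{enumerate}[label=\roman*)]
\item If $r_j\to0$ and $\X_{x,r_j}$ converges to a space in $\mathcal S_k$, there are $\delta_j$-splitting maps $B_{2r_j}(x)\to\rr^k$ with $\delta_j\to0$.
\item If $h$ is $\delta$-splitting on $B_{2r}(x)$, with $r^2|K|\le1$ and $\delta\le1$, there is $G\subset B_r(x)$ with
\[
\Hh_{5r}(B_r(x)\setminus G)\le C\sqrt\delta\,\mm(B_r(x))/r
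\]
such that $h$ is $C\delta^{1/4}$-splitting on $B_s(x')$ for all $x'\in G$ and $s<r$.
\item Suppose that $r_j\to0$ and that $h_j$ is $(1/j)$-splitting on $B_s(x_j)$ for all $s<jr_j$. Then, along a subsequence, $\X_{x_j,r_j}$ converges to a product $\rr^k\times\Z$, and $(h_j-h_j(x_j))/r_j$ converges locally uniformly to the projection onto $\rr^k$.
\end{enumerate}
\end{prop}

\subsection{A Bochner type inequality for vector fields}
We regard the covariant derivative of a field $W$ as the linear map $M\xi\coloneqq\nabla_\xi W$, and we set $\tau\coloneqq\dv W-\tr M$. On a collapsed space $\tau$ need not vanish. The lower bound for the $N$-Ricci tensor (\cite[\S4]{Han}, building on \cite[\S3.6]{Gi18}) implies that every test vector field satisfies
\begin{equation}\label{eq:Han}
\tfrac12\mathbf\Delta|W|^2+\big(\la W,\Delta_HW\ra-|M|^2\big)\mm\ge\big(K|W|^2+\tau^2/N\big)\mm.
\end{equation}
Here $\mathbf\Delta$ is the measure valued Laplacian, $\Delta_H$ is the Hodge Laplacian, and fields are identified with $1$-forms. We need an integrated version for less regular fields.

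\begin{lemma}[Bochner inequality]\label{lem:bochner}
Let $W\in H^{1,2}_{C,\loc}(\Omega)$ be locally bounded, with $\dv W\in L^2_\loc(\Omega)$. For every non-negative $\phi\in W^{1,2}\cap L^\infty(\X)$ with compact support in $\Omega$,
\begin{equation}\label{eq:bochner}
\int\Big[\phi\Big(\tr(M^2)+\frac{\tau^2}{N}+K|W|^2\Big)+\la MW,\nabla\phi\ra\Big]\dd\mm\le\int\dv W\,\dv(\phi W)\dd\mm.
\end{equation}
\end{lemma}

\begin{proof}
1. \emph{Test fields}: We integrate \eqref{eq:Han} against a test function $\phi\ge0$. The first term gives $-\int\la M\nabla\phi,W\ra\dd\mm$, and the second gives $\int[\la{\rm d}W,{\rm d}(\phi W)\ra+\dv W\dv(\phi W)]\dd\mm$. Since
\[
|{\rm d}W|^2=|M|^2-\tr(M^2),\qquad\la{\rm d}W,{\rm d}\phi\wedge W\ra=\la M\nabla\phi,W\ra-\la MW,\nabla\phi\ra,
\]
we obtain \eqref{eq:bochner}. By approximation it holds for all bounded Lipschitz $\phi\ge0$. For such $\phi$ it extends to the closure $\mathcal V$ of the test fields in the norm $\|W\|_{L^2}+\|\nabla W\|_{L^2}+\|\dv W\|_{L^2}$.

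\smallskip
2. \emph{Every $W\in H^{1,2}_C(T\X)$ with $\dv W\in L^2$ belongs to $\mathcal V$}: Take test fields $W_j\to W$ in $H^{1,2}_C$, and solve $\Delta\psi_j-\psi_j=\dv(W-W_j)$ in $W^{1,2}(\X)$. Then $\|\psi_j\|_{W^{1,2}}\le\|W-W_j\|_{L^2}\to0$. Test functions are dense in the domain of $\Delta$ for the graph norm, and this norm controls the Hessian in $L^2$. Hence $\tilde W_j\coloneqq W_j+\nabla\psi_j\in\mathcal V$. In $L^2$ we have $\tilde W_j\to W$ and $\dv\tilde W_j=\dv W+\psi_j\to\dv W$. The skew part of $\nabla\tilde W_j$ is that of $\nabla W_j$, so it converges too. Now $|M|^2=\tr(M^2)+2|M^{\rm skew}|^2$. Thus \eqref{eq:bochner} with $\phi\equiv1$, applied to $\tilde W_i-\tilde W_j$, shows that $(\tilde W_j)$ is a Cauchy sequence in $\mathcal V$.

\smallskip
3. \emph{Conclusion}: Step 2, applied to $W$ times a cut-off function, gives \eqref{eq:bochner} for non-negative $\phi\in\LIP_c(\Omega)$. As $W$ is locally bounded, all terms are continuous under bounded convergence of $\phi$ in $W^{1,2}$, with supports in a fixed compact set.
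\end{proof}

\subsection{The $p$-Poisson equation}
In this subsection $u\in W^{1,p}_\loc(\Omega)$ is any function with $|\Delta_pu|\le L$. We set
\[
V\coloneqq|\nabla u|^{p-2}\nabla u,\qquad g\coloneqq|V|,\qquad\nu\coloneqq V/g\quad\text{on }\{g>0\}.
\]

\begin{thm}[{Schulz--Violo \cite[Theorems 1.1 and 1.4]{SV}}]\label{thm:SV}
The function $u$ is locally Lipschitz, $V\in H^{1,2}_{C,\loc}(\Omega)$ and $g\in W^{1,2}_\loc(\Omega)$. If $B_1(x)\subset\subset\Omega$, then
\[
\|g\|_{L^\infty(B_{1/4}(x))}^2+\fint_{B_{1/4}(x)}|\nabla V|^2\dd\mm\le C\Big(1+\fint_{B_1(x)}g\dd\mm\Big)^2.
\]
\end{thm}

We also use the inhomogeneous Harnack inequality: if $u\ge0$ in $B_6(x)\subset\subset\Omega$, then
\begin{equation}\label{eq:harnack}
\sup_{B_3(x)}u\le C\Big(1+\inf_{B_3(x)}u\Big).
\end{equation}
It is due to Serrin in $\rr^n$, and it requires only doubling and a Poincar\'e inequality; see \cite{GMP}.

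From now on $M$ and $\tau$ refer to $V$, unless stated otherwise. On $\{g>0\}$ we define
\begin{equation}\label{eq:QD}
Q\coloneqq\tr(M^2)+\tau^2/N,\qquad D\coloneqq Q-\la M\nu,\nabla g\ra.
\end{equation}

\begin{lemma}\label{lem:algebra}
We have $\Delta_pu=0$ a.e.\ on $\{g=0\}$. Almost everywhere on $\{g>0\}$,
\begin{equation}\label{eq:algebra}
|M|^2+(\Delta_pu)^2\le CQ,\qquad|\nabla g-(\Delta_pu)\nu|^2\le CD.
\end{equation}
\end{lemma}

\begin{proof}
For $\eta\in\LIP_c(\Omega)$, integration by parts gives
\[
\Big|\int\eta\,(1-g/\eps)_+\,\Delta_pu\dd\mm\Big|\le\int_{\{0<g<\eps\}}|\eta||\nabla g|\dd\mm+\eps\int|\nabla\eta|\dd\mm.
\]
The first claim follows as $\eps\to0$.

Let $\chi$ be a Lipschitz function equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. The field $\chi(g)\nabla u=\chi(g)g^{p'-2}V$ belongs to $H^{1,2}_{C,\loc}(\Omega)$, by the Leibniz rule for bounded fields and bounded Sobolev functions. Its exterior differential is ${\rm d}\chi(g)\wedge{\rm d}u$, which vanishes on $\{g>2\delta\}$. So its covariant derivative is symmetric there. Since $\nabla g=M^T\nu$ and $\delta$ is arbitrary, the map $(I+(p'-2)\nu\otimes\nu)M$ is symmetric on $\{g>0\}$.

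Write $M\nu=b+a\nu$ with $b\perp\nu$, and let $T$ be the compression of $M$ to $\nu^\perp$. As $p'-1=1/(p-1)$, the symmetry says that $T$ is symmetric and that $\nabla g=(p-1)b+a\nu$. Therefore
\begin{gather*}
Q=|T|^2+2(p-1)|b|^2+a^2+\tau^2/N,\qquad D=|T|^2+(p-1)|b|^2+\tau^2/N,\\
|M|^2=|T|^2+(1+(p-1)^2)|b|^2+a^2,\qquad\Delta_pu=\tr T+a+\tau.
\end{gather*}
In particular $\nabla g-(\Delta_pu)\nu=(p-1)b-(\tr T+\tau)\nu$. Since $(\tr T)^2\le N|T|^2$, \eqref{eq:algebra} follows.
\end{proof}

\begin{rem}[Minimizers]\label{rem:min}
A local minimizer of \eqref{eq:functional} among non-negative functions also minimizes $\int(\frac1p|\nabla u|^p+fu_+)\dd\mm$ without constraint. Hence $0\le\Delta_pu\le f$, the function $u$ is continuous, and $\Delta_pu=f$ in $\{u>0\}$. Since $g=0$ a.e.\ on $\{u=0\}$, Lemma \ref{lem:algebra} shows that $u$ solves \eqref{eq:obs}.
\end{rem}

\section{A priori estimates}

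In the rest of the paper $u$ solves \eqref{eq:obs} with $f$ as in \eqref{eq:f}, and
\[
U\coloneqq\{u>0\},\qquad\Lambda\coloneqq\{u=0\},\qquad\omega\coloneqq u^{1/p'}.
\]
By Lemma \ref{lem:algebra}, $U$ and $\{g>0\}$ agree up to a negligible set. In $\X_{x,r}$ the function $r^{-p'}u$ solves \eqref{eq:obs} with the same $f$. Under this scaling $g$ and $\omega$ are divided by $r$, while $|M|$, $Q$ and $D$ are unchanged.

\subsection{Growth and non-degeneracy}
The first estimates follow the Euclidean pattern \cite{Ca98,KKPS}; see \cite{Lin1,Lin2} for $p=2$.

\begin{lemma}\label{lem:growth}
Let $B_{8r}(x)\subset\subset\Omega$ with $r\le1$.
\begin{enumerate}[label=\roman*)]
\item If $\omega(x)\le r$, then $\omega+g\le Cr$ a.e.\ in $B_r(x)$, and $\fint_{B_r(x)}|M|^2\dd\mm\le C$.
\item If $x\in\overline U$, then $\sup_{B_r(x)}\omega\ge cr$.
\item If $x\in\Gamma$, then $\mm(U\cap B_r(x))\ge c\,\mm(B_r(x))$.
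\item There is a structural $C_0$ such that, near each point of $\Gamma$, $g\le C_0\,\omega$ a.e.\ and $\omega$ is $C_0$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
In i)--iii) we may take $r=1$.

i) By \eqref{eq:harnack}, $u\le C$ in $B_3(x)$. The Caccioppoli inequality gives $\fint_{B_2(x)}|\nabla u|^p\dd\mm\le C$. We then apply Theorem \ref{thm:SV} on the unit balls centred in $B_1(x)$.

ii) By continuity we may assume $x\in U$. Let $\rho\coloneqq\sfd(\cdot,x)$ and $v\coloneqq a\rho^{p'}$, so that $|\nabla v|^{p-2}\nabla v=(ap')^{p-1}\rho\nabla\rho$. By the Laplacian comparison theorem \cite{Gi15}, there is a structural $a>0$ such that $\Delta_pv\le(2L)^{-1}$ weakly in $B_1(x)$. Suppose that $\sup_{B_1(x)}u<a$. Then $\phi\coloneqq(u-v)_+\one_{B_1(x)}$ belongs to $\LIP_c(B_1(x))$, vanishes on $\Lambda$, and is positive at $x$. This gives the contradiction
\[
0\le\int\la V-|\nabla v|^{p-2}\nabla v,\nabla\phi\ra\dd\mm\le-\frac1{2L}\int\phi\dd\mm<0.
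\]

iii) By ii) there is a point of $B_{1/4}(x)$ where $u\ge c$. By the gradient bound in i), $u$ is positive on a ball of structural radius around that point.

iv) For $z\in U$ close to the given point we apply i) at $z$ with $r=\omega(z)$. Since $\omega$ is continuous, this gives $g\le C\omega$ a.e. On $U$ we have $|\nabla\omega|=(g/\omega)^{p'-1}/p'\le C$. The gradient of $(u+\delta)^{1/p'}$ obeys the same bound, and we let $\delta\to0$.
\end{proof}

\subsection{A weighted second order estimate}
The point of the next estimate is that its right-hand side does not depend on $\varrho$.

\begin{prop}[Variable scale estimate]\label{prop:key}
There is a structural $\kappa\in(0,1)$ with the following property. Let $O\subset\subset\Omega$ be open, let $\eta\in\LIP_c(O)$ with $0\le\eta\le1$, and let $\varrho\colon\X\to(0,\infty)$ be $\kappa$-Lipschitz. Then
\begin{equation}\label{eq:key}
\int_{\{g>\varrho\}}\eta\,\frac Dg\dd\mm+c\int_{U\cap\{g\le\varrho\}}\frac\eta\varrho\dd\mm\le|Df|(O)+\int\big(|\nabla\eta||M|+|K|\eta g\big)\dd\mm.
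\end{equation}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:bochner} to $V$, with $\phi\coloneqq\eta/\max\{g,\varrho\}$.

\smallskip
1. \emph{The right-hand side}: The function $\dv(\phi V)=\phi f\one_U+\la\nabla\phi,V\ra$ belongs to $L^2$ and vanishes a.e.\ on $\Lambda$. So the indicator in \eqref{eq:obs} can be dropped:
\[
\int\dv V\,\dv(\phi V)\dd\mm=\int f\,\dv(\phi V)\dd\mm.
\]
Take locally Lipschitz $f_j\to f$ in $L^1(O)$ with $\limsup_j\int_O|\nabla f_j|\dd\mm\le|Df|(O)$. After truncation they converge in $L^2(O)$. Since $|\phi V|\le1$,
\[
\int f\,\dv(\phi V)\dd\mm=-\lim_j\int\la\nabla f_j,\phi V\ra\dd\mm\le|Df|(O).
\]

2. \emph{The left-hand side}: We have $MV=gM\nu$ on $U$, $M=0$ a.e.\ on $\Lambda$, and
\[
\nabla\phi=\frac{\nabla\eta}{\max\{g,\varrho\}}-\eta\frac{\nabla g}{g^2}\one_{\{g>\varrho\}}-\eta\frac{\nabla\varrho}{\varrho^2}\one_{\{g\le\varrho\}}.
\]
By \eqref{eq:QD}, the left-hand side of \eqref{eq:bochner} is therefore at least
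\[
\int_{\{g>\varrho\}}\eta\frac Dg\dd\mm+\int_{U\cap\{g\le\varrho\}}\eta\,\frac{Q-\kappa|M|}{\varrho}\dd\mm-\int\big(|\nabla\eta||M|+|K|\eta g\big)\dd\mm.
\]
On $U$, \eqref{eq:algebra} gives $CQ\ge|M|^2+L^{-2}$. Hence $Q-\kappa|M|\ge c$ if $\kappa$ is small.
\end{proof}

Taking $\varrho$ constant and letting it tend to zero, we find that
\begin{equation}\label{eq:mu}
\mu\coloneqq\frac Dg\,\one_U\,\mm\quad\text{is a Radon measure on $\Omega$, with }\mu(\Gamma)=0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:size} and of the corollaries}\label{sub:proofsize}

\begin{proof}[Proof of Theorem \ref{thm:size}]
1. \emph{Reductions}: We may assume that the family is finite. Set $\rho\coloneqq R/20$. By disjointness, the balls with $r_i>\rho/2$ contribute at most $C\mm(B_{2R}(x))/R$ to \eqref{eq:packing}. The set $\Gamma\cap B_R(x)$ is covered by at most $C$ balls of radius $\rho$ centred in it. So we may assume that all $x_i$ lie in one such ball $B_\rho(z)$, and that $r_i\le\rho/2$.

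\smallskip
2. \emph{Choice of the scale function}: Let
\[
\varrho\coloneqq\kappa\min_j\big(r_j+\sfd(\cdot,x_j)\big).
\]
Since $x_j\notin B_{r_i}(x_i)$ for $j\ne i$, we have $\kappa r_i/2\le\varrho\le2\kappa r_i$ on $B_{r_i/2}(x_i)$. By Lemma \ref{lem:growth}-i) there is a structural $\theta\le1/2$ such that $g\le\kappa r_i/2\le\varrho$ a.e.\ on $B_{\theta r_i}(x_i)$. By Lemma \ref{lem:growth}-iii) and doubling,
\[
\sum_i\frac{\mm(B_{r_i}(x_i))}{r_i}\le C\sum_i\int_{U\cap B_{\theta r_i}(x_i)}\frac{\dd\mm}{\varrho}\le C\int_{B_{3\rho/2}(z)\cap U\cap\{g\le\varrho\}}\frac{\dd\mm}{\varrho}.
\]
We apply \eqref{eq:key} with $O=B_{2\rho}(z)$, $\eta=1$ on $B_{3\rho/2}(z)$ and $|\nabla\eta|\le4/\rho$. Its right-hand side is at most $C\mathcal E$, by Lemma \ref{lem:growth}-i) with $r=2\rho$. This proves \eqref{eq:packing}.

\smallskip
3. \emph{Proof of \eqref{eq:size}}: Let $\{x_i\}$ be a maximal $s$-separated subset of $\Gamma\cap B_R(x)$. The balls $B_{s/2}(x_i)$ are disjoint, and the balls $B_{2s}(x_i)$ cover the $s$-neighbourhood of $\Gamma\cap B_R(x)$. Thus \eqref{eq:packing} bounds the first two terms. The functions $\min\{\sfd(\cdot,\Lambda)/s,1\}$ converge to $\one_U$ as $s\to0$. On any compact subset of $B_R(x)$, and for small $s$, their gradients vanish a.e.\ outside that neighbourhood and are at most $1/s$. The perimeter bound follows by lower semicontinuity.
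\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifold}]
On a smooth manifold $\mathcal H^{n-1}\le C(n)\Hh$, so this follows from \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stability}]
Let $r\coloneqq2s/c$, with $c$ as in Lemma \ref{lem:growth}-ii). We may assume $r\le R/8$, since otherwise the claim is trivial. Suppose that $z\in B_{R/2}(x)$ and $u_1(z)=0<u_2(z)$. Then $\sup_{B_r(z)}u_2>s^{p'}$, so $u_1$ is positive somewhere in $B_r(z)$. As balls are connected, $B_r(z)$ meets the free boundary of $u_1$. We conclude by \eqref{eq:size} and by symmetry.
\end{proof}

The packing estimate also gives a lower density bound for arbitrary subsets of $\Gamma$.

\begin{lemma}\label{lem:lower}
For every $A\subset\Gamma$,
\[
\liminf_{r\to0}\frac{r\,\Hh_{5r}(A\cap B_r(x))}{\mm(B_r(x))}>0\qquad\text{for $\Hh$-a.e.\ }x\in A.
\]
\end{lemma}

\begin{proof}
Fix a ball $B_R$ as in Theorem \ref{thm:size}, and let $A_0$ be the set of points of $A\cap B_R$ where the lower limit is zero. Let $t\in(0,R)$. By Vitali's lemma, $A_0$ is covered by balls $B_{r_i}(x_i)$ with $x_i\in A_0$ and $r_i<t$, such that the balls $B_{r_i/5}(x_i)$ are disjoint and $\Hh_{5r_i}(A\cap B_{r_i}(x_i))\le t\,\mm(B_{r_i}(x_i))/r_i$. Summing and using \eqref{eq:packing}, we get $\Hh_{5t}(A_0)\le Ct\mathcal E$. We let $t\to0$.
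\end{proof}

\section{Blow-ups}

Let $x_j$ lie in a compact subset of $\Gamma$, and let $r_j\to0$. Along a subsequence, $\X_{x_j,r_j}$ converges to an $\RCD(0,N)$ space $(\Y,\sfd,\nn,y)$. By Lemma \ref{lem:growth}-iv) we may also assume that $\omega/r_j$ converges locally uniformly to a Lipschitz function $\omega_\infty$. We call $\omega_\infty^{p'}$ a \emph{blow-up} of $u$; in Theorem \ref{thm:blowup} we take $x_j=x$. We consider two conditions:
\begin{align}
\lim_j\frac{r_j\,(\mu+|Df|)(B_{Rr_j}(x_j))}{\mm(B_{r_j}(x_j))}&=0\qquad\text{for all }R>0,\label{eq:tame}\\
\lim_j\frac{\mm(\Lambda\cap B_{Rr_j}(x_j))}{\mm(B_{r_j}(x_j))}&=0\qquad\text{for all }R>0.\label{eq:thin}
\end{align}
Under the first one the limit solves a linear equation, whatever the value of $p$. The proof uses the classical $P$-function of the equation, as in \cite{CGS}.

\begin{prop}[Limit equation]\label{prop:limit}
Assume \eqref{eq:tame}. Then $\omega_\infty=\gamma w$, where $\gamma\in[\gamma_0,\gamma_0^{-1}]$ for a structural $\gamma_0>0$, and $w$ has the following properties.
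\begin{enumerate}[label=\roman*)]
\item It is non-negative and $1$-Lipschitz. In $\{w>0\}$ it is harmonic, and $|\nabla w|=1$ a.e.
\item We have $y\in\partial\{w>0\}$, and $\sup_{B_r(q)}w\ge cr$ for all $q\in\overline{\{w>0\}}$ and $r>0$.
\item If \eqref{eq:thin} also holds, then $\nn(\{w=0\})=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The index $j$ denotes rescaled objects on $\X_{x_j,r_j}$. Balls are taken in that space, and are centred at $x_j$ if no centre is shown.

\smallskip
1. \emph{The $P$-function tends to zero}: By \eqref{eq:tame} and the Poincar\'e inequality there is $f_0\in[L^{-1},L]$ such that, along a subsequence, $\int_{B_R}|f-f_0|\dd\mm_j\to0$ for all $R$. Since $g_j\le CR$ on $B_R$, \eqref{eq:tame} also gives $\int_{U\cap B_R}D\dd\mm_j\to0$. Set
\[
P_j\coloneqq\frac1{p'}g_j^{p'}-f_0u_j.
\]
Then $\nabla P_j=g_j^{p'-1}(\nabla g_j-f_0\nu_j)$ on $U$, and $\nabla P_j=0$ a.e.\ on $\Lambda$. By \eqref{eq:algebra}, $\int_{B_R}|\nabla P_j|\dd\mm_j\to0$. Hence $P_j-c_j\to0$ in $L^1(B_R)$, where $c_j$ is the mean of $P_j$ on $B_R$. By Lemma \ref{lem:growth}-i), $|P_j|\le Cs^{p'}$ on $B_s$ for each $s\le R$. It follows that $c_j\to0$, and so $P_j\to0$ in $L^1(B_R)$.

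Define $\gamma\coloneqq(f_0^{p'-1}/p')^{1/p'}$ and $w_j\coloneqq\omega_j/\gamma$, so that $w_j\to w$. Then
\begin{equation}\label{eq:wj}
p'P_j=g_j^{p'}-(f_0w_j)^{p'},\qquad\nabla w_j=\Big(\frac{g_j}{f_0w_j}\Big)^{p'-1}\nu_j\quad\text{on }U.
\end{equation}

2. \emph{Proof of i)}: Let $B_s(q)\subset\subset\{w>0\}$, let $q_j\to q$, and write $B^j\coloneqq B_s(q_j)$. For large $j$, $w_j$ is bounded below on $B^j$ by a fixed positive number. By \eqref{eq:wj}, the ratio $g_j/(f_0w_j)$ is uniformly bounded on $B^j$ and tends to $1$ in measure. So the fields $W_j\coloneqq V_j/(f_0w_j)$ satisfy, in $L^2(B^j)$,
\[
|\nabla w_j|-1\to0,\qquad|W_j-\nabla w_j|\to0,\qquad\dv W_j=\frac{f-g_j|\nabla w_j|/w_j}{f_0w_j}\to0.
\]
Let $H_j$ be harmonic in $B^j$ with $\psi_j\coloneqq w_j-H_j\in W^{1,2}_0(B^j)$. Then
\[
\int|\nabla\psi_j|^2\dd\mm_j=\int\la\nabla w_j-W_j,\nabla\psi_j\ra\dd\mm_j-\int\psi_j\dv W_j\dd\mm_j.
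\]
The Poincar\'e inequality in $W^{1,2}_0(B^j)$ is uniform in $j$, because the diameters of the spaces diverge. Hence $\|\psi_j\|_{W^{1,2}}\to0$. By the stability of harmonic functions, $w$ is harmonic in $B_s(q)$ and $|\nabla w|=1$ a.e.\ there. Thus $w$ is locally $1$-Lipschitz in $\{w>0\}$. Since $\Y$ is geodesic, it is $1$-Lipschitz on $\Y$.

\smallskip
3. \emph{Proof of ii) and iii)}: Lemma \ref{lem:growth}-ii) passes to the limit at every point that is a limit of points of $\overline U$. These include $y$ and all points of $\overline{\{w>0\}}$, which proves ii). Under \eqref{eq:thin}, every point of $\Y$ is such a limit. As $w$ is $1$-Lipschitz, every ball $B_{2r}(q)$ then contains a ball of radius $cr/2$ on which $w>0$. So $\{w=0\}$ has no density points, and it is negligible.
\end{proof}

\begin{rem}\label{rem:euclid}
Suppose that $\Y=\rr^n$ and $y=0$. A harmonic function with $|\nabla w|=1$ on a connected open set is affine. Hence each component of $\{w>0\}$ is a half-space, and there are at most two. By ii), one of them is $\{\xi\cdot e>0\}$ for a unit vector $e$, and $w=\xi\cdot e$ there. If \eqref{eq:thin} holds, then $w=|\xi\cdot e|$.
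\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
By \eqref{eq:mu} and \eqref{eq:density}, at $\Hh$-a.e.\ $x\in\Gamma$ condition \eqref{eq:tame} holds with $x_j=x$ for every sequence $r_j\to0$. If $x\notin\partial^*U$, then $\Lambda$ has density zero at $x$, by Lemma \ref{lem:growth}-iii). Remark \ref{rem:euclid} then gives ii). At $\Hh$-a.e.\ point of $\Gamma\cap\partial^*U$ the set $U$ has density $1/2$, by Theorems \ref{thm:size} and \ref{thm:BPS}. In that case $\{w>0\}$ fills at most half of each ball centred at the origin. So it has only one component, which gives i).
\end{proof}

\section{Rectifiability of the free boundary}

The proof of Theorem \ref{thm:rect} rests on two propositions, which are proved in \S\ref{sec:proofs}. The first deals with the points where $\X$ is singular.

\begin{prop}[Rigidity]\label{prop:rigid}
Let $(\Y,\sfd,\nn)=\rr^k\times\Z$ be an $\RCD(0,N)$ space, with $k\ge0$. Let $w$ satisfy i) and ii) of Proposition \ref{prop:limit}, and suppose that $\Sigma\coloneqq\{w=0\}$ is $\nn$-negligible. If $\Sigma$ is not contained in a single slice $\rr^k\times\{z\}$, then at $\Hh$-a.e.\ point of $\Sigma$ every tangent space of $\Y$ belongs to $\mathcal S_{k+1}$.
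\end{prop}

The second turns two-sided flatness into a jump of a $BV$ function.

\begin{prop}[Separation]\label{prop:sep}
There is a structural $\eps>0$ with the following property. Let $x_0\in S\subset\Gamma\cap B_{r_0/8}(x_0)$, and suppose that the bounds of Lemma \ref{lem:growth}-iv) hold in $B_{2r_0}(x_0)\subset\subset\Omega$. Let $h$ be a map with values in $\rr^n$ whose components are $C_N$-Lipschitz on $B_{r_0}(x)$ for every $x\in S$. Assume that for all $x\in S$ and $r\le r_0$:
\begin{enumerate}[label=\Alph*)]
\item there is $\ba\in\rr^n$ with $\gamma_0\le|\ba|\le\gamma_0^{-1}$ and $\big|\,\omega-|\ba\cdot(h-h(x))|\,\big|\le\eps r$ on $B_r(x)$;
\item for each $\xi\in\rr^n$ with $|\xi|\le1$ there is $z\in B_r(x)$ with $|h(z)-h(x)-r\xi|\le\eps r$.
\end{enumerate}
Then $S\subset\partial^*E$ for some set $E$ of finite perimeter in $B_{r_0/8}(x_0)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
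Call a set a \emph{chart} if it is bi-Lipschitz equivalent to a subset of $\rr^{n-1}$. The closure of a chart is a chart. By Theorem \ref{thm:size}, the restriction of $\Hh$ to $\Gamma$ is a Radon measure on $\Omega$. By exhaustion there is therefore a Borel set $A\subset\Gamma$ such that $\Gamma\setminus A$ is covered by countably many closed charts, and
\begin{equation}\label{eq:unrect}
\Hh(A\cap S)=0\qquad\text{for every chart }S.
\end{equation}
We assume that $\Hh(A)>0$ and derive a contradiction. For sets that are not known to be Borel, $\Hh$ denotes the outer measure.

\smallskip
1. \emph{A uniform subset}: By \eqref{eq:unrect} and Theorem \ref{thm:BPS}, $\Hh(A\cap\partial^*E)=0$ and $\Per(E,A)=0$ for every $E$ of locally finite perimeter in $\Omega$. The coarea formula gives $|Df|(A)=0$. Taking $E=U$ and using Lemma \ref{lem:growth}-iii), we see that $\Lambda$ has density zero at $\Hh$-a.e.\ point of $A$. Together with \eqref{eq:mu} and \eqref{eq:density}, this gives
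\begin{equation}\label{eq:unif}
\lim_{r\to0}\frac{r\,(\mu+|Df|)(B_r(x))+\mm(\Lambda\cap B_r(x))}{\mm(B_r(x))}=0\qquad\text{for $\Hh$-a.e.\ }x\in A.
\end{equation}

Let $k(x)\in\{0,\dots,n\}$ be the largest $k$ such that some tangent space of $\X$ at $x$ belongs to $\mathcal S_k$. By compactness, $\{k(\cdot)\le k\}$ is the union over $i\in\mathbb N$ of the closed sets
\[
F_{k,i}\coloneqq\big\{x\ :\ \sfd_{\rm pmGH}(\X_{x,r},\mathcal S_{k+1})\ge1/i\ \text{ for all }r<1/i\big\}.
\]
By Egorov's theorem we can replace $A$ by a compact subset of positive measure with two further properties. The limit in \eqref{eq:unif} is uniform on $A$, and $A\subset F_{k,i}\cap\{k(\cdot)=k\}$ for some $k$ and $i$. By Lemma \ref{lem:lower} there are $\vartheta>0$ and $A'\subset A$ with $\Hh(A')>0$ such that
\begin{equation}\label{eq:content}
\Hh_{5r}(A\cap B_r(x))\ge\vartheta\,\mm(B_r(x))/r\qquad\text{for all }x\in A',\ r<\vartheta.
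\end{equation}

2. \emph{Blow-ups centred in $A'$}: Consider a blow-up with $x_j\in A'$. Conditions \eqref{eq:tame} and \eqref{eq:thin} hold, so all of Proposition \ref{prop:limit} applies. We claim that
\begin{equation}\label{eq:slice}
\text{if $\Y=\rr^k\times\Z$ and $y=(0,z)$, then }\Sigma=\{w=0\}\subset\rr^k\times\{z\}.
\end{equation}
Along a subsequence, the sets $A\cap\overline B_{r_j}(x_j)$ converge in the Hausdorff sense to a compact set $A_\infty\subset\Sigma$. Given a finite cover of $A_\infty$ by small open balls, the corresponding balls of twice the radius cover $A\cap\overline B_{r_j}(x_j)$ for large $j$. By \eqref{eq:content}, doubling and the convergence of the measures, $\Hh(A_\infty)\ge c\vartheta>0$. Since $A\subset F_{k,i}$, we have $\sfd_{\rm pmGH}(\Y_{q,s},\mathcal S_{k+1})\ge1/i$ for all $q\in A_\infty$ and $s>0$. So no tangent space of $\Y$ at a point of $A_\infty$ belongs to $\mathcal S_{k+1}$. As $y\in\Sigma$, Proposition \ref{prop:rigid} gives \eqref{eq:slice}.

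\smallskip
3. \emph{Splitting maps}: We apply Lemma \ref{lem:lower} to $A'$ and pick a point of $A'$ where the lower limit is positive. Some tangent space at this point belongs to $\mathcal S_k$. Along the corresponding radii, Proposition \ref{prop:split}-i) and ii) provide splitting maps whose exceptional sets have arbitrarily small relative content. These sets cannot contain the part of $A'$ in the ball. Hence for each $j\in\mathbb N$ there are $S_j\subset A'$ with $\Hh(S_j)>0$, a radius $\rho_j\le1$, and a map $h_j$ with values in $\rr^k$, such that
\[
h_j\text{ is $(1/j)$-splitting on }B_s(x)\qquad\text{for all }x\in S_j,\ s<\rho_j.
\]
If $x_j\in S_j$ and $r_j\le\rho_j/j$, then both Step 2 and Proposition \ref{prop:split}-iii) apply to the sequence $(x_j,r_j)$. If $k=0$, the maps $h_j$ are constant.

\smallskip
4. \emph{The case $k<n$}: We claim that, for some $j$,
\[
|h_j(x)-h_j(x')|\ge\tfrac12\sfd(x,x')\qquad\text{for all }x,x'\in S_j\text{ with }\sfd(x,x')\le\rho_j/j.
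\]
Otherwise, pick for each $j$ a pair $x_j,x_j'$ that violates this, and blow up at $x_j$ with $r_j\coloneqq\sfd(x_j,x_j')$. The limit is a product $\rr^k\times\Z$. The points $x_j'$ subconverge to a point $y'\in\Sigma$ with $\sfd(y,y')=1$, whose $\rr^k$-component has length at most $1/2$. This contradicts \eqref{eq:slice}.

For this $j$, every subset of $S_j$ of small diameter is a chart. One of them has positive measure, which contradicts \eqref{eq:unrect}.

\smallskip
5. \emph{The case $k=n$}: For any $x_j\in S_j$ and $r_j\le\rho_j/j$, the limit space is $\rr^n$. Along a subsequence, $(h_j-h_j(x_j))/r_j$ converges to the identity, and by Remark \ref{rem:euclid}, $\omega/r_j$ converges to $\gamma|\xi\cdot e|$. Arguing by contradiction, we deduce that for large $j$ the map $h_j$ satisfies A) and B) of Proposition \ref{prop:sep} for all $x\in S_j$ and $r\le r_0\coloneqq\rho_j/j$. Since $A$ is compact, the bounds of Lemma \ref{lem:growth}-iv) hold in $B_{2r_0}(x)$ for all $x\in A$ once $j$ is large.

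Choose $x_0\in S_j$ such that $S\coloneqq S_j\cap B_{r_0/8}(x_0)$ has positive measure. By Proposition \ref{prop:sep} and Theorem \ref{thm:BPS}, $S$ is covered by countably many charts up to a negligible set. This again contradicts \eqref{eq:unrect}.
\end{proof}

\section{Proofs of Propositions \ref{prop:rigid} and \ref{prop:sep}}\label{sec:proofs}

\subsection{The zero set of a blow-up}
The situation resembles Kasue's splitting theorem for manifolds with boundary \cite{Ka}. However $\Y$ need not split along $w$, as the flat open M\"obius band shows. We argue by convexity instead.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Since $\Sigma$ is negligible, it has empty interior. So the bound in Proposition \ref{prop:limit}-ii) holds at every $q\in\Y$, and in particular $\Y$ is unbounded.

\smallskip
1. \emph{The function $v\coloneqq w^2/2$ has non-negative Hessian}: In $\{w>0\}$ we have $\Delta v=1$. We test this equation with $\phi\min\{(w/\delta-1)_+,1\}$, where $\phi\in\LIP_c(\Y)$. The term in which the second factor is differentiated is at most $2\int_{\{\delta<w<2\delta\}}|\phi|\dd\nn$, which tends to zero with $\delta$. Hence $\Delta v=1$ in $\Y$, and $\nabla v\in H^{1,2}_{C,\loc}(\Y)$.

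From $|\nabla v|^2=2v$ we get ${\rm Hess}\,v(\nabla v)=\nabla v$. Lemma \ref{lem:bochner}, applied on $\Y$ to $\nabla v$, gives
\[
\int\phi\,|{\rm Hess}\,v|^2\dd\nn\le-\int\la\nabla v,\nabla\phi\ra\dd\nn=\int\phi\dd\nn\qquad\text{for }0\le\phi\in\LIP_c(\Y).
\]
So, almost everywhere, ${\rm Hess}\,v$ has Hilbert--Schmidt norm at most $1$ and has the eigenvalue $1$. All its other eigenvalues vanish, and ${\rm Hess}\,v\ge0$.

\smallskip
2. \emph{The sublevel sets are $\RCD(0,N)$}: Let $(\pi_s)_{s\in[0,1]}$ be the $W_2$-geodesic between two measures with bounded densities and compact supports. By the second order differentiation formula of Gigli and Tamanini \cite{GT}, $s\mapsto\int v\dd\pi_s$ is $C^2$, and its second derivative is the integral of ${\rm Hess}\,v$ evaluated on the velocity field. The formula is stated for functions in $H^{2,2}$; we apply it to $v$ times a test cut-off function. By Step 1, $s\mapsto\int v\dd\pi_s$ is convex.

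Take for $\pi_0,\pi_1$ the normalized measures of small balls around two points $q_0,q_1$, and shrink the balls. We find a midpoint $q$ of $q_0,q_1$ with $2v(q)\le v(q_0)+v(q_1)$. Hence, for $t>0$, the closure $\Y_t$ of $\{w<t\}$ is geodesic for the restricted distance. Also $\nn(\{w=t\})=0$, because $|\nabla w|=1$. By \cite[Proposition 7.7]{AMS}, the closure of an open set with negligible boundary inherits the $\RCD(0,N)$ condition if it is geodesic. So $(\Y_t,\sfd,\sigma_t)$ is $\RCD(0,N)$, where $\sigma_t\coloneqq t^{-1}\one_{\{w<t\}}\nn$.

\smallskip
3. \emph{The limit measure}: We test $\Delta w=0$ with $\phi\min\{(w-\delta)_+/t,1\}$ and let $\delta\to0$. This gives
\[
\int\phi\dd\sigma_t=-\int\min\{w/t,1\}\la\nabla w,\nabla\phi\ra\dd\nn\qquad\text{for }\phi\in\LIP_c(\Y).
\]
So, as $t\to0$, $\sigma_t$ converges weakly to a Radon measure $\sigma$ concentrated on $\Sigma$, and $\mathbf\Delta w=\sigma$. We claim that
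\begin{equation}\label{eq:sigma}
\sigma(B_r(q))\ge c\,\nn(B_r(q))/r\qquad\text{for all }q\in\Sigma,\ r>0.
\end{equation}
Let $H$ be harmonic in $B_r(q)$ with $H-w\in W^{1,2}_0(B_r(q))$. By comparison, $w\le H\le r$. By the Harnack inequality and non-degeneracy, $H\ge c_1r$ on $B_{r/2}(q)$ for a structural $c_1\le1$. Hence $H-w\ge c_1r/2$ on $B_{c_1r/2}(q)$. The Poincar\'e inequality now gives
\[
c\,\nn(B_r(q))\le\int|\nabla(H-w)|^2\dd\nn=-\int\la\nabla w,\nabla(H-w)\ra\dd\nn\le r\,\sigma(B_r(q)).
\]
For the last inequality we approximate $H-w$ in $W^{1,2}$ by functions of $\LIP_c(B_r(q))$ with values in $[0,r]$. This proves \eqref{eq:sigma}.

By \eqref{eq:sigma}, the support of $\sigma$ is all of $\Sigma$. By \eqref{eq:sigma} and \eqref{eq:density}, every $\sigma$-negligible subset of $\Sigma$ is $\Hh$-negligible. By the stability of the $\RCD$ condition \cite{GMS}, $(\Sigma,\sfd,\sigma)$ is an $\RCD(0,N)$ space.

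\smallskip
4. \emph{Conclusion}: Fix $q_0\in\Sigma$, and let $B$ be a closed ball of $\Sigma$ centred at $q_0$. For $s\in(0,1)$, consider the points at time $s$ of the geodesics $[0,1]\to\Sigma$ that start at $q_0$ and end in $B$. They form a compact subset of $B$. By the measure contraction property, its measure is at least $s^N\sigma(B)$. Letting $s\to1$, we see that $\sigma$-a.e.\ $q\ne q_0$ is an interior point of a geodesic that starts at $q_0$.

By assumption there are $q_0,q_1\in\Sigma$ with different $\Z$-components. The $\Z$-component of any $q\in\Sigma$ differs from at least one of these. Geodesics of $\Sigma$ are geodesics of $\Y$, and they project to geodesics of $\Z$. Hence, for $\sigma$-a.e.\ $q$, the $\Z$-component of $q$ is an interior point of a non-constant geodesic of $\Z$. Every tangent space of $\Z$ at that point contains a line, and therefore splits. So every tangent space of $\Y$ at $q$ belongs to $\mathcal S_{k+1}$. By Step 3 this holds for $\Hh$-a.e.\ $q\in\Sigma$.
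\end{proof}

\subsection{A function that jumps across the free boundary}
We assign a sign to the two sides of $\Gamma$ in a region that narrows towards $S$, in the manner of the sawtooth constructions of \cite{DS}. Proposition \ref{prop:key} bounds the cost of cutting this sign off.

\begin{proof}[Proof of Proposition \ref{prop:sep}]
Set $B\coloneqq B_{r_0/8}(x_0)$, $r_j\coloneqq2^{-j}r_0$ and $\theta\coloneqq\min\{\kappa/(2C_0),\gamma_0/64\}$. For $x\in S$ let $\ba_j(x)$ be a vector given by A) at radius $r_j$. We are free to change its sign. We write
\[
\ell_{x,j}\coloneqq\ba_j(x)\cdot(h-h(x)).
\]
The constants below do not depend on $\eps$, which is chosen small in terms of them.

\smallskip
1. \emph{Neighbouring vectors agree up to sign}: Let $x,x'\in S$ with $\sfd(x,x')\le r_j/2$, and let $j'\in\{j,j+1\}$. Put $\ba\coloneqq\ba_j(x)$ and $\ba'\coloneqq\ba_{j'}(x')$. Since $\omega(x')=0$, A) gives
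\begin{equation}\label{eq:onS}
|\ell_{x,j}(x')|\le\eps r_j.
\end{equation}
Hence, on $B_{r_j/2}(x')$, the functions $|\ba\cdot(h-h(x'))|$ and $|\ba'\cdot(h-h(x'))|$ differ by at most $3\eps r_j$. By B), for every unit vector $\xi$,
\[
\min\big\{|(\ba-\ba')\cdot\xi|,\,|(\ba+\ba')\cdot\xi|\big\}=\big||\ba\cdot\xi|-|\ba'\cdot\xi|\big|\le C\eps.
\]
We choose $\xi$ at an angle of at most $\pi/4$ from both lines $\rr(\ba\pm\ba')$, and obtain
\begin{equation}\label{eq:dich}
\min\{|\ba-\ba'|,|\ba+\ba'|\}\le C_1\eps
\end{equation}
with $C_1$ structural. We require $4C_1\eps<2\gamma_0$.

\smallskip
2. \emph{Choice of signs}: By \eqref{eq:dich} we can fix the signs so that, for all $x\in S$ and $j\ge0$,
\[
|\ba_0(x)-\ba_0(x_0)|\le C_1\eps,\qquad|\ba_{j+1}(x)-\ba_j(x)|\le C_1\eps.
\]
We claim that
\begin{equation}\label{eq:coherent}
|\ba_j(x)-\ba_j(x')|\le C_1\eps\qquad\text{whenever }\sfd(x,x')\le r_j/2.
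\end{equation}
The triangle inequality bounds the left-hand side by $3C_1\eps$, directly if $j=0$ and by the inductive hypothesis if $j>0$. Since $|\ba_j(x)|\ge\gamma_0$, this rules out $|\ba_j(x)+\ba_j(x')|\le C_1\eps$. So \eqref{eq:coherent} follows from \eqref{eq:dich}.

\smallskip
3. \emph{The sign function}: Let $t\coloneqq\sfd(\cdot,S)$ and $O\coloneqq\{z\in B:\omega(z)>\theta t(z)\}$. On $O$ we have $0<t<r_0/8$. Call a pair $(x,j)$, with $x\in S$ and $j\ge0$, \emph{admissible} for $z\in O$ if
\[
\sfd(x,z)<r_j/4\qquad\text{and}\qquad\theta r_j<8\,\omega(z).
\]
Admissible pairs exist: take $j$ with $4t(z)<r_j\le8t(z)$. By A), any admissible pair satisfies
\begin{equation}\label{eq:ell}
|\ell_{x,j}(z)|\ge(\theta/8-\eps)r_j.
\end{equation}
Let $(x,j)$ and $(x',j')$ be admissible for $z$, with $j\le j'$. Then $\sfd(x,x')<r_j/2$. Also $\theta r_j<8\omega(z)\le8C_0r_{j'}$, so $j'-j\le C$. By Step 2, $|\ba_j(x)-\ba_{j'}(x')|\le C\eps$. Together with \eqref{eq:onS}, this gives
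\[
|\ell_{x,j}(z)-\ell_{x',j'}(z)|\le|\ell_{x,j}(x')|+C\eps\,|h(z)-h(x')|\le C\eps r_j.
\]
By \eqref{eq:ell}, if $\eps$ is small, the sign $\varsigma(z)$ of $\ell_{x,j}(z)$ does not depend on the admissible pair. A pair that is admissible for $z$ is admissible for all nearby points. So $\varsigma\colon O\to\{\pm1\}$ is locally constant.

\smallskip
4. \emph{The $BV$ bound}: Let $\psi$ equal $0$ on $[0,\theta]$, equal $1$ on $[2\theta,\infty)$, and be affine in between. For $\delta\ge0$ define
\[
F_\delta\coloneqq\varsigma\,\psi\Big(\frac{\omega}{t+\delta}\Big)\quad\text{on }O,\qquad F_\delta\coloneqq0\quad\text{on }B\setminus O.
\]
Let $\delta>0$. Then $F_\delta$ vanishes on the open set $\{\omega<\theta(t+\delta)\}$, which contains $B\setminus O$. So it is locally Lipschitz in $B$. Its gradient vanishes outside $\{\theta(t+\delta)\le\omega\le2\theta(t+\delta)\}$, and on that set it is at most $C/(t+\delta)$. That set is contained in $U$, and almost everywhere on it
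\[
g\le C_0\,\omega\le\kappa(t+\delta).
\]
We apply Proposition \ref{prop:key} with $\varrho=\kappa(t+\delta)$ and a fixed cut-off function equal to $1$ on $B$. It follows that $\int_B|\nabla F_\delta|\dd\mm$ is bounded independently of $\delta$. Since $|F_\delta|\le1$ and $F_\delta\to F_0$ pointwise, $F_0\in BV(B)$.

\smallskip
5. \emph{The jump}: Let $x\in S$, and let $j$ be so large that $B_{r_j}(x)\subset B$. We apply B) at radius $r_j/8$ with $\xi=\pm\ba_j(x)/|\ba_j(x)|$. This gives points $z_\pm\in B_{r_j/8}(x)$ with $\pm\ell_{x,j}(z_\pm)\ge\gamma_0r_j/16$. For a structural $c\le1/8$, on $B_{cr_j}(z_\pm)$ we then have
\[
\pm\ell_{x,j}\ge\gamma_0r_j/32,\qquad\omega\ge\gamma_0r_j/64\ge\theta r_j\ge4\theta t.
\]
These balls lie in $O$, and the pair $(x,j)$ is admissible for their points. Hence $F_0=\pm1$ on $B_{cr_j}(z_\pm)$. So both $\{F_0=1\}$ and $\{F_0=-1\}$ have positive upper density at $x$. By the coarea formula, $E\coloneqq\{F_0>s\}$ has finite perimeter in $B$ for some $s\in(-1,1)$, and $S\subset\partial^*E$.
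\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{Am} L.~Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002).

\bibitem{AH} L.~Ambrosio, S.~Honda, \emph{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).

\bibitem{AMS} L.~Ambrosio, A.~Mondino, G.~Savar\'e, \emph{On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $\RCD^*(K,N)$ metric measure spaces}, J. Geom. Anal. 26 (2016).

\bibitem{An} J.~Andersson, \emph{Almost everywhere regularity for the free boundary of the normalized $p$-harmonic obstacle problem $p>2$}, arXiv:1611.04397.

\bibitem{ABS} G.~Antonelli, E.~Bru\`e, D.~Semola, \emph{Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces}, Anal. Geom. Metr. Spaces 7 (2019).

\bibitem{BW} A.~Bellati, K.-H.~Wang, \emph{Quantitative volume estimate on singular sets of one-phase free boundary problems in Ricci limit spaces}, arXiv:2610.20986.

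\bibitem{BB} A.~Bj\"orn, J.~Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{BK} H.~Brezis, D.~Kinderlehrer, \emph{The smoothness of solutions to nonlinear variational inequalities}, Indiana Univ. Math. J. 23 (1974).

\bibitem{BPS0} E.~Bru\`e, E.~Pasqualetto, D.~Semola, \emph{Rectifiability of $\RCD(K,N)$ spaces via $\delta$-splitting maps}, Ann. Fenn. Math. 46 (2021).

\bibitem{BPS1} E.~Bru\`e, E.~Pasqualetto, D.~Semola, \emph{Rectifiability of the reduced boundary for sets of finite perimeter over $\RCD(K,N)$ spaces}, J. Eur. Math. Soc. 25 (2023).

\bibitem{BPS2} E.~Bru\`e, E.~Pasqualetto, D.~Semola, \emph{Constancy of the dimension in codimension one and locality of the unit normal on $\RCD(K,N)$ spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023).

\bibitem{BS} E.~Bru\`e, D.~Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. 73 (2020).

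\bibitem{Ca77} L.~Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. 139 (1977).

\bibitem{Ca81} L.~Caffarelli, \emph{A remark on the Hausdorff measure of a free boundary, and the convergence of coincidence sets}, Boll. Un. Mat. Ital. A 18 (1981).

\bibitem{Ca98} L.~Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998).

\bibitem{CGS} L.~Caffarelli, N.~Garofalo, F.~Seg\`ala, \emph{A gradient bound for entire solutions of quasi-linear equations and its consequences}, Comm. Pure Appl. Math. 47 (1994).

\bibitem{CLR} S.~Challal, A.~Lyaghfouri, J.~F.~Rodrigues, \emph{On the $A$-obstacle problem and the Hausdorff measure of its free boundary}, Ann. Mat. Pura Appl. 191 (2012).

\bibitem{CLRT} S.~Challal, A.~Lyaghfouri, J.~F.~Rodrigues, R.~Teymurazyan, \emph{On the regularity of the free boundary for quasilinear obstacle problems}, Interfaces Free Bound. 16 (2014).

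\bibitem{CZZ} C.-K.~Chan, H.-C.~Zhang, X.-P.~Zhu, \emph{One-phase free boundary problems on RCD metric measure spaces}, arXiv:2112.06962.

\bibitem{DaS} L.~Damascelli, B.~Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations 206 (2004).

\bibitem{DS} G.~David, S.~Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.

\bibitem{DPG} G.~De Philippis, N.~Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem{Gi13} N.~Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{Gi15} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem{Gi18} N.~Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).

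\bibitem{GMS} N.~Gigli, A.~Mondino, G.~Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015).

\bibitem{GM} N.~Gigli, S.~Mosconi, \emph{The abstract Lewy--Stampacchia inequality and applications}, J. Math. Pures Appl. 104 (2015).

\bibitem{GT} N.~Gigli, L.~Tamanini, \emph{Second order differentiation formula on $\RCD^*(K,N)$ spaces}, J. Eur. Math. Soc. 23 (2021).

\bibitem{GMP} J.~Gong, J.~J.~Manfredi, M.~Parviainen, \emph{Nonhomogeneous variational problems and quasi-minimizers on metric spaces}, Manuscripta Math. 137 (2012).

\bibitem{Han} B.-X.~Han, \emph{Ricci tensor on $\RCD^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018).

\bibitem{KKPS} L.~Karp, T.~Kilpel\"ainen, A.~Petrosyan, H.~Shahgholian, \emph{On the porosity of free boundaries in degenerate variational inequalities}, J. Differential Equations 164 (2000).

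\bibitem{Ka} A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983).

\bibitem{Ki} Y.~Kitabeppu, \emph{A sufficient condition to a regular set being of positive measure on RCD spaces}, Potential Anal. 51 (2019).

\bibitem{LS} K.~Lee, H.~Shahgholian, \emph{Hausdorff measure and stability for the $p$-obstacle problem $(2<p<\infty)$}, J. Differential Equations 195 (2003).

\bibitem{Lin1} S.~Lin, \emph{Obstacle problems on $\RCD(K,N)$-spaces}, Acta Math. Sci. 43 (2023).

\bibitem{Lin2} S.~Lin, \emph{A note on Bernoulli type free boundary problem on collapsed $\RCD(K,N)$-spaces}, arXiv:2304.08117.

\bibitem{Mi} M.~Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003).

\bibitem{Po} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

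\bibitem{Ra} T.~Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012).

\bibitem{SV} S.~Schulz, I.~Y.~Violo, \emph{Regularity for quasilinear elliptic equations in metric measure spaces}, arXiv preprint, October 2025.

\end{thebibliography}

\end{document}
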